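\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{indentfirst}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=black,linkcolor=black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\uperp}{^{\underline{\perp}}}

\begin{document}
\begin{center}
{\LARGE\bf A short proof of the commensurability theorem\\[4pt] for right-angled buildings}
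\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Shepherd proved that a uniform lattice in the right-angled building of a graph product $\G$ of finite groups is weakly commensurable to $\G$ exactly when its convex subgroups are separable. We give a short, self-contained proof of this theorem, for the full group of cubical automorphisms. The core is an extension property for partially defined flat connections, which is proved by one induction on a number of orbits of walls.
\end{abstract}
\bigskip
\tableofcontents

\bigskip
\section{Introduction}

A \emph{uniform lattice} in the automorphism group of a locally finite complex is a subgroup that acts properly and cocompactly. Two uniform lattices are \emph{weakly commensurable} if some conjugate of the first meets the second in a subgroup of finite index in both. For free actions on a simply connected complex, this says that the two quotients share a finite cover. Leighton showed that any two uniform lattices of a tree are weakly commensurable \cite{Leighton82}. The same statement fails for a product of two trees, where some uniform lattices are residually finite and others are not \cite{Wise96,BurgerMozes97}. So in higher dimensions one has to assume that the lattices have enough finite quotients.

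For right-angled buildings the correct assumption is known. Throughout the paper, $\G$ is the graph product of non-trivial finite groups $(G_i)_{i\in I}$ along a finite graph $\cG$, and $\Delta$ is its right-angled building, viewed as a CAT(0) cube complex. We write $\Aut(\Delta)$ for the group of all cubical automorphisms. A subgroup of a lattice is \emph{convex} if it preserves a non-empty convex subcomplex of $\Delta$ and is cocompact on it. Our purpose is to give a short proof of the following result, which is \cite[Theorem 1.1]{Shepherd}.

\begin{thm}[Shepherd]\label{thm:main}
A uniform lattice $\La<\Aut(\Delta)$ is weakly commensurable to $\G$ in $\Aut(\Delta)$ if and only if every convex subgroup of $\La$ is separable.
\end{thm}

Haglund had earlier proved the ``only if'' direction \cite{Haglund08}, and he had treated the ``if'' direction for type-preserving lattices \cite[Theorems 1.4 and 7.2]{Haglund06}. The type-preserving automorphisms can have infinite index in $\Aut(\Delta)$, and this is the main difficulty in Theorem \ref{thm:main}. It was overcome for certain two-dimensional Davis complexes in \cite{Haglund06}, and for Davis complexes with Kneser complex links by Woodhouse \cite{Woodhouse23}. Consequences of the theorem for special cube complexes, for right-angled Coxeter and Artin groups, and for quasi-isometric rigidity can be found in \cite{Shepherd}.

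We prove both directions. The only results that we quote are that $\Delta$ is CAT(0) and two standard facts about convex subcomplexes, all stated in Section \ref{sec:buildings}. The proof also works under the weaker separability hypothesis of \cite[Remark 1.2]{Shepherd}; see Remark \ref{remk:hyperplanes}.

\subsection{Proof strategy}

We work in the graph of chambers of $\Delta$. The edges of this graph are grouped into \emph{walls}, and the types of the walls at any chamber identify them with the vertices of $\cG$. A \emph{labeling} is any assignment of elements of $I$ to walls that has the same local properties as the types. The main task is to find a labeling that is invariant under a finite-index subgroup of $\La$.

Up to a finite ambiguity, a labeling is determined by its \emph{connection}, which records how to match the walls at a chamber with the walls at each neighboring chamber. We build an invariant connection one orbit of walls at a time. To define it across a new wall $H$, we first solve the whole problem inside the carrier of $H$. We keep the part of that solution that goes across $H$ and discard the rest. Every square affected by the new data lies in the carrier, so the connection stays flat. Inside the carrier there is one orbit fewer to deal with in this way, so the recursion stops. This is Proposition \ref{prop:extend}.

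Several ingredients come from earlier work. It was Haglund's idea to obtain a conjugacy from an invariant decoration of the complex, and to use separability to remove finite holonomy along walls, one orbit at a time \cite{Haglund06}. Connections on intersections of carriers are a partially defined version of Shepherd's residue-groupoids, which have a precursor in \cite{Woodhouse23}. Our Lemmas \ref{lem:choice} and \ref{lem:transport} correspond to steps in \cite[Section 8]{Shepherd}. The point of view on the chamber graph and its walls is that of Genevois \cite{Genevois20}.

The simplification has three sources.
\begin{enumerate}
\item We prove that \emph{every} partial connection of a suitable kind extends. Solutions on different residues then never need to be compared. This replaces the ordered hierarchy of groupoids, the ascent operation and the compatibility conditions in \cite[Sections 7--8]{Shepherd}.
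\item Flatness is defined by the existence of a labeling on each panel and each square. This condition is inherited directly in the inductive step, and it takes the place of the list of groupoid axioms.
\item The conjugating automorphism is an orbit map, and it is bijective because balls are finite. This replaces the typed atlases and gallery moves in \cite[Section 9]{Shepherd}.
\end{enumerate}

\subsection{Structure of the paper}

Section \ref{sec:buildings} describes $\Delta$ in terms of cosets. Section \ref{sec:walls} introduces walls, draws two consequences from separability, and proves the ``only if'' direction. Section \ref{sec:connections} constructs the invariant labeling. Section \ref{sec:conjugacy} uses it to prove the ``if'' direction.

\bigskip
\section{Graph products and right-angled buildings}\label{sec:buildings}

\begin{defn}(Graph products)\\
Let $I$ be the vertex set of the finite simplicial graph $\cG$. The group $\G$ is obtained from the free product of the $G_i$ by making $G_i$ commute with $G_j$ whenever $i$ and $j$ are adjacent. For $J\subset I$, let $\G_J$ be the subgroup generated by the $G_j$ with $j\in J$, and let $J^\perp$ be the set of vertices adjacent to every vertex of $J$. We call $J$ \emph{spherical} if its vertices are pairwise adjacent, and in that case we put $J\uperp=J\sqcup J^\perp$. We omit the braces when $J=\{i\}$.
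\end{defn}

Killing the $G_i$ with $i\notin J$ gives a retraction $\rho_J:\G\to\G_J$. These retractions show that $\G_J$ is the graph product along the subgraph induced by $J$, and that $\G_J\cap\G_K=\G_{J\cap K}$. For spherical $J$ we have $\G_J=\prod_{j\in J}G_j$ and $\G_{J\uperp}=\G_J\times\G_{J^\perp}$.

\begin{defn}(Chambers and residues)\\
A \emph{chamber} is an element of $\G$. The \emph{chamber graph} $X$ has an edge of \emph{type} $i$ from $x$ to $xg$ for each $x\in\G$ and $1\neq g\in G_i$. A \emph{residue} of \emph{type} $J$ is a coset $x\G_J$, which we also regard as an induced subgraph of $X$. It is \emph{spherical} of \emph{rank} $|J|$ if $J$ is spherical. Spherical residues of ranks one and two are called \emph{panels} and \emph{squares} respectively.
\end{defn}

Residues are connected, a non-empty intersection of residues is a residue, and each edge of $X$ lies in a unique panel.

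\begin{defn}(The right-angled building)\\
The vertices of $\Delta$ are the spherical residues, and its cubes are the intervals for the inclusion order. Thus, for spherical $J\subset K$, the interval $[x\G_J,x\G_K]$ is a cube of dimension $|K-J|$. We identify $\G$ with the set of rank-0 vertices. The group $\G$ acts on $\Delta$ by left multiplication.
\end{defn}

This is the complex of \cite{Haglund06,Shepherd}, with each vertex named by the set of chambers that contain it. It is locally finite, and it is CAT(0) by \cite{Davis98,Meier96}. For the ``only if'' direction we need two facts that hold in any CAT(0) cube complex; see for example \cite[Section 13]{HaglundWise08}.
\begin{itemize}
\item The \emph{cubical neighborhood} of a convex subcomplex, meaning the union of the closed cubes that meet it, is convex.
\item (Helly property) Finitely many pairwise intersecting convex subcomplexes have a common vertex.
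\end{itemize}

\begin{lem}\label{lem:convex}
For any residue $R$, the subcomplex $\Delta(R)$ spanned by the spherical residues contained in $R$ is convex.
\end{lem}
\begin{proof}
We may assume that $R=\G_K$. The map $x\G_J\mapsto\rho_K(x)\G_{J\cap K}$ extends to a retraction $\Delta\to\Delta(R)$ that is a coordinate projection on each cube, so it does not increase lengths of paths. Geodesics in $\Delta$ are unique, so the geodesic between two points of $\Delta(R)$ equals its image.
\end{proof}

Let $\Aut_{\rk}(\Delta)$ be the stabilizer in $\Aut(\Delta)$ of the set of rank-0 vertices. The finite-index argument below follows \cite[Section 4]{Shepherd}.

\begin{lem}\label{lem:rank}
The group $\Aut_{\rk}(\Delta)$ has finite index in $\Aut(\Delta)$ and preserves rank. Restriction identifies it with the group of bijections $\G\to\G$ that permute the spherical residues.
\end{lem}
\begin{proof}
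Relate two vertices of $\Delta$ if they are at distance two in the 1-skeleton and lie in no common cube. The vertices at distance two from a chamber $x$ are the squares containing $x$, which share a cube with $x$, and the neighbors of $x$ in $X$, which do not. So $\G$ is a single class of the equivalence relation generated, and its distinct $\Aut(\Delta)$-translates are disjoint. Every vertex is within distance $|I|$ of $\G$, so each translate meets a fixed finite ball of radius $|I|$. Hence there are finitely many translates.

The rank of a vertex is its distance from $\G$ in the 1-skeleton. So an element of $\Aut_{\rk}(\Delta)$ preserves rank and inclusion, and it acts on each spherical residue through its action on chambers. Conversely, a bijection that permutes the spherical residues preserves intervals, so it defines a cubical automorphism.
\end{proof}

\bigskip
\section{Walls and separable subgroups}\label{sec:walls}

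\begin{defn}(Walls)\\
For $x\in\G$ and $i\in I$, the set of panels
$$H=H_i(x):=\{yG_i\mid y\in x\G_{i\uperp}\}$$
is a \emph{wall} of \emph{type} $t(H)=i$. Its \emph{carrier} is the residue $N(H)=x\G_{i\uperp}$, and its \emph{sides} are the $|G_i|$ residues of type $i^\perp$ in $N(H)$. Each panel of $H$ meets each side in exactly one chamber. An edge of $X$ is \emph{dual} to $H$ if its panel belongs to $H$. Two distinct walls \emph{cross} if some square contains a panel of each.

We write $\cW(x)=\{H_i(x)\mid i\in I\}$ for the set of walls whose carrier contains $x$. For a residue $R$, we write $\cW(R)$ for the union of the $\cW(x)$ with $x\in R$.
\end{defn}

\begin{lem}\label{lem:walls}
The following hold.
\begin{enumerate}
\item\label{item:cross} The walls $H_i(x)$ and $H_j(x)$ cross if and only if $i$ and $j$ are adjacent.
\item\label{item:star} If the edge $xy$ is dual to $H$, then $\cW(x)\cap\cW(y)$ consists of $H$ and the walls in $\cW(x)$ that cross $H$.
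\item\label{item:invariant} $\Aut_{\rk}(\Delta)$ acts on the set of walls, and the action preserves carriers, sides and crossing.
\end{enumerate}
\end{lem}
\begin{proof}
The panels in a square of type $\{i,j\}$ belong to exactly two walls, of types $i$ and $j$. This gives \ref{item:cross}. If $xy$ has type $i$, then $H_j(x)=H_j(y)$ if and only if $x^{-1}y\in\G_{j\uperp}$, that is, if and only if $i\in j\uperp$. This gives \ref{item:star}.

For \ref{item:invariant}, we describe the objects without using types. Two panels in a square are disjoint exactly when they are distinct and have the same type. So walls are the classes of the equivalence relation on panels generated by being disjoint and in a common square. The carrier of $H$ is the union of its panels, and the sides are the components left when the edges dual to $H$ are removed from the carrier.
\end{proof}

\begin{defn}(Cliques)\\
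A \emph{clique} is a possibly empty set $\cH$ of pairwise crossing walls that is contained in some $\cW(x)$. Its \emph{carrier} is $N(\cH)=\{y\in\G\mid\cH\subset\cW(y)\}$. For $\La<\Aut_{\rk}(\Delta)$, we write $\La_\cH$ for the subgroup that stabilizes each wall in $\cH$.
\end{defn}

In particular, $N(\emptyset)=\G$ and $\La_\emptyset=\La$. In general $J=t(\cH)$ is spherical and $N(\cH)$ is a residue of type $J\uperp$. The edges of $N(\cH)$ with type in $J$ are dual to walls in $\cH$. Each other edge of $N(\cH)$ has type in $J^\perp$ and is dual to a wall that crosses every wall in $\cH$.

\begin{lem}\label{lem:cocompact}
Let $\La<\Aut_{\rk}(\Delta)$ be a uniform lattice and let $\cH$ be a clique. Every finite-index subgroup of $\La_\cH$ has finitely many orbits in $N(\cH)$, and is a convex subgroup.
\end{lem}
\begin{proof}
There are finitely many $\La$-orbits of pairs consisting of a chamber $y$ and a list of distinct walls in $\cW(y)$. Fix an ordering of $\cH$. If $(y,\cH)$ and $(y',\cH)$ are in the same $\La$-orbit, then $y$ and $y'$ are in the same $\La_\cH$-orbit. So $\La_\cH$ and its finite-index subgroups have finitely many orbits in $N(\cH)$. They are therefore cocompact on $\Delta(N(\cH))$, which is convex by Lemma \ref{lem:convex}.
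\end{proof}

\begin{defn}(Separability)\\
A subgroup $S<\La$ is \emph{separable} if it is closed in the profinite topology. Equivalently, each finite subset of $\La-S$ is disjoint from some finite-index subgroup that contains $S$. A uniform lattice $\La<\Aut_{\rk}(\Delta)$ has \emph{property (S)} if, for each clique $\cH$, all finite-index subgroups of $\La_\cH$ are separable in $\La$.
\end{defn}

Property (S) passes to finite-index subgroups. By Lemma \ref{lem:cocompact}, it holds if all convex subgroups are separable. We use it only through the next two lemmas.

\begin{lem}\label{lem:colors}
If $\La$ has property (S), then it has a finite-index subgroup $\La'$ such that no two walls in the same $\La'$-orbit cross.
\end{lem}
\begin{proof}
The walls that cross a given wall $H$ belong to $\cW(N(H))$, so they fall into finitely many $\La_H$-orbits. Hence the set of $\lambda\in\La$ such that $\lambda H$ crosses $H$ is a finite union of double cosets $\La_H\lambda_k\La_H$, with $\lambda_k\notin\La_H$. Choose a finite-index subgroup that contains $\La_H$ and none of the $\lambda_k$. It misses all of these double cosets. Do this for one wall in each of the finitely many $\La$-orbits, and let $\La'$ be a finite-index normal subgroup of $\La$ contained in all the chosen subgroups.
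\end{proof}

\begin{lem}[Equivariant choice]\label{lem:choice}
Suppose that $\La$ has property (S). Let $\cH$ be a clique, let $L<\La_\cH$ have finite index, and let $\Omega$ be an $L$-invariant set of walls $H$ for which $\cH\cup\{H\}$ is a clique. Suppose that $L$ acts on a set $\bigsqcup_{H\in\Omega}E_H$ with $\lambda E_H=E_{\lambda H}$, and that each $E_H$ contains an element with finite $L_H$-orbit. Then there are a finite-index subgroup $L'<L$ and elements $e_H\in E_H$ such that $\lambda e_H=e_{\lambda H}$ for all $\lambda\in L'$ and $H\in\Omega$.
\end{lem}
\begin{proof}
As $\Omega\subset\cW(N(\cH))$, there are finitely many $L$-orbits in $\Omega$. For a representative $H$ of each orbit, take an element of $E_H$ whose stabilizer $S$ has finite index in $L_H$. Then $S$ has finite index in $\La_{\cH\cup\{H\}}$, so it is separable. Separating $S$ from representatives of its other cosets in $L_H$, we get a finite-index subgroup $M<L$ with $M\cap L_H=S$.

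Let $L'$ be a finite-index normal subgroup of $L$ contained in all these subgroups $M$. The group $L'_H$ fixes an element of $E_H$ for each representative $H$, and hence for every $H\in\Omega$ by normality. Choose such a fixed element for one wall in each $L'$-orbit, and translate it by $L'$.
\end{proof}

\begin{remk}\label{remk:hyperplanes}
Property (S) already holds if the finite-index subgroups of finite intersections of hyperplane stabilizers are separable. To see this, assign to the edge $[x\G_J,x\G_{J\cup\{i\}}]$ of $\Delta$ the wall $H_i(x)$ together with its side $x\G_{i^\perp}$. Opposite edges of a 2-cube receive the same pair. Conversely, this edge is parallel to $[x,xG_i]$, and for $j\in i^\perp$ and $g\in G_j$ both $[x,xG_i]$ and $[xg,xgG_i]$ are parallel to $[xG_j,x\G_{\{i,j\}}]$. So hyperplanes correspond equivariantly to pairs consisting of a wall and one of its sides. Therefore $\La_\cH$ contains a finite intersection of hyperplane stabilizers with finite index. The claim follows because a finite union of cosets of a separable subgroup is closed.
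\end{remk}

We end the section with the ``only if'' direction, which is independent of the later sections. The next result is due to Haglund \cite{Haglund08}. The proof given here is a version of the canonical completion of Haglund and Wise \cite{HaglundWise08}.

\begin{prop}\label{prop:onlyif}
Every convex subgroup of $\G$ is separable.
\end{prop}
\begin{proof}
Let $S<\G$ act cocompactly on a convex subcomplex $Y$, and let $\gamma\in\G-S$. By taking repeated cubical neighborhoods, we may assume that $Y$ contains $1$ and $\gamma$. Let $U\subset\G$ be the union of the residues that are vertices of $Y$. Then $U$ is connected in $X$, it contains $S$ and $\gamma$, and $S\backslash U$ is finite.

We claim that if a spherical residue $Q$ meets $U$, then $Q\cap U$ is a residue. Let $C_x$ be the cubical neighborhood of a chamber $x$; its vertices are the spherical residues containing $x$. The convex subcomplexes $C_x$ with $x\in Q\cap U$ all contain the vertex $Q$, and they all meet $Y$. By the Helly property, they have a common vertex $Q'$ in $Y$. Then $Q\cap U\subset Q'\subset U$, so $Q\cap U=Q\cap Q'$, as claimed.

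For $x\in U$ and $g\in G_i$, put $x\star g=xg$ if $xG_i\subset U$, and $x\star g=x$ otherwise. This is a right action of $G_i$ on $U$. If $i,j$ are adjacent, then the claim gives $U\cap x\G_{\{i,j\}}=x\G_J$ for some $J\subset\{i,j\}$. On this set each of $G_i,G_j$ acts either by right multiplication or trivially, so the two actions commute. We obtain a right action of $\G$ on $U$ that commutes with $S$, and hence an action on the finite set $S\backslash U$.

A panel that contains an edge of $U$ lies in $U$, again by the claim. Following a path in $U$, we find that $1\star u=u$ for all $u\in U$. So the stabilizer of the point $S\in S\backslash U$ is a finite-index subgroup that contains $S$ but not $\gamma$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{thm:main}]
After conjugating, we may assume that $\La_0=\La\cap\G$ has finite index in both groups. If $S<\La$ is convex, then so is $S\cap\La_0$. This subgroup is separable in $\G$, hence in $\La_0$, and hence in $\La$. As $S$ is a finite union of cosets of $S\cap\La_0$, it is separable too.
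\end{proof}

\bigskip
\section{Labelings and connections}\label{sec:connections}

Let $A$ be the finite group of automorphisms $a$ of $\cG$ such that $|G_{a(i)}|=|G_i|$ for all $i\in I$.

\begin{defn}(Frames and labelings)\\
A \emph{frame} at a chamber $x$ is a bijection $f:\cW(x)\to I$ such that two walls cross if and only if their images are adjacent, and each wall $H$ has $|G_{f(H)}|$ sides. A \emph{labeling} of a residue $R$ is a map $\ell:\cW(R)\to I$ whose restriction $\ell_x$ to $\cW(x)$ is a frame for every $x\in R$.
\end{defn}

The type map $t$ is a labeling of $\G$ by Lemma \ref{lem:walls}\ref{item:cross}. Any two frames at a chamber differ by post-composition with an element of $A$.

\begin{defn}(Connections)\\\label{defn:connection}
Let $R$ be a residue. Suppose that $\phi$ is a family of bijections $\phi_{x,y}:\cW(x)\to\cW(y)$, indexed by both orientations of the edges $xy$ in some set of edges of $R$. We call this set the \emph{domain} of $\phi$. A labeling $\ell$ of a residue $Q\subset R$ \emph{respects} $\phi$ if
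$$\ell_y\circ\phi_{x,y}=\ell_x$$
whenever $xy$ is an edge of $Q$ in the domain. We call $\phi$ a \emph{connection} on $R$ if every panel and every square in $R$ has a labeling that respects $\phi$.
\end{defn}

A connection restricts to a connection on any smaller residue. If $\ell$ respects $\phi$, then so does $a\circ\ell$ for $a\in A$. So any frame at a chamber of a panel or square $Q\subset R$ extends to a labeling of $Q$ that respects the connection. The group $\Aut_{\rk}(\Delta)$ acts on labelings and connections of carriers of cliques by
$$\lambda\ell=\ell\circ\lambda^{-1}\quad\text{and}\quad(\lambda\phi)_{\lambda x,\lambda y}=\lambda\circ\phi_{x,y}\circ\lambda^{-1}.$$

The next lemma provides the base case of our induction. It does not involve a lattice.

\begin{lem}[Parallel transport]\label{lem:transport}
Let $\cH$ be a clique. Let $\phi$ be a connection on $N(\cH)$ whose domain consists of the edges that are not dual to walls in $\cH$. Then the set of labelings of $N(\cH)$ that respect $\phi$ is finite and non-empty.
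\end{lem}
\begin{proof}
Put $J=t(\cH)$ and fix a residue $Q_0\subset N(\cH)$ of type $J$. Each chamber of $N(\cH)$ is uniquely of the form $q\gamma$ with $q\in Q_0$ and $\gamma\in\G_{J^\perp}$, and the domain of $\phi$ consists of the edges with type in $J^\perp$. So a labeling that respects $\phi$ is determined by its values on the finite set $\cW(Q_0)$. It remains to construct one.

Consider pairs $(x,f)$, where $x\in N(\cH)$ and $f$ is a frame at $x$. For $k\in J^\perp$ and $g\in G_k$, put
$$(x,f)\cdot g=(xg,f\circ\phi_{xg,x}),$$
where $\phi_{x,x}$ means the identity. If $\ell$ is a labeling of a panel or square $Q$ that respects $\phi$, then
\begin{equation}\label{transport}
(y,\ell_y)\cdot g=(yg,\ell_{yg})\quad\text{whenever }y,yg\in Q.
\end{equation}
Every frame at a chamber of $Q$ extends to such a labeling. So applying (\ref{transport}) to panels shows that we have a right action of each $G_k$, and applying it to squares shows that adjacent groups commute. This gives a right action of $\G_{J^\perp}$. Define a frame $f_x$ at each chamber $x$ of $N(\cH)$ by transporting the types from $Q_0$:
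$$(q\gamma,f_{q\gamma})=(q,t_q)\cdot\gamma.$$

Call an edge $xy$ \emph{good} if $f_x$ and $f_y$ agree on $\cW(x)\cap\cW(y)$. The edges of $Q_0$ are good. So are the edges with type in $J^\perp$, because by (\ref{transport}) their two frames are restrictions of one labeling of a panel. Every remaining edge joins $q\gamma$ to $q'\gamma$ for some edge $qq'$ of $Q_0$. To show that these edges are good, it is enough to take a good edge $xy$ dual to some $H\in\cH$, together with $k\in J^\perp$ and $1\neq g\in G_k$, and to show that the edge from $xg$ to $yg$ is good.

The four chambers lie in a square. Let $\ell$ be a labeling of this square that respects $\phi$, and write $f_x=a\circ\ell_x$ and $f_y=b\circ\ell_y$ with $a,b\in A$. By (\ref{transport}), we have $f_{xg}=a\circ\ell_{xg}$ and $f_{yg}=b\circ\ell_{yg}$. Both edges are dual to $H$, so Lemma \ref{lem:walls}\ref{item:star} gives
$$\ell\big(\cW(x)\cap\cW(y)\big)=\ell(H)\uperp=\ell\big(\cW(xg)\cap\cW(yg)\big).$$
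Thus each of the two edges is good if and only if $a$ and $b$ agree on $\ell(H)\uperp$. Hence all edges are good.

For any wall $H'\in\cW(N(\cH))$, the residue $N(\cH)\cap N(H')$ is connected, so $f_x(H')$ is the same for all $x$ in it. The frames $f_x$ therefore combine to a labeling, and it respects $\phi$ by construction.
\end{proof}

For the rest of this section, let $\La<\Aut_{\rk}(\Delta)$ be a uniform lattice with property (S) such that no two walls in the same $\La$-orbit cross. We call the finitely many $\La$-orbits of walls \emph{colors}, and we give each edge of $X$ the color of its wall. A labeling or connection on $N(\cH)$ is \emph{periodic} if its $\La_\cH$-orbit is finite.

\begin{prop}[Extension]\label{prop:extend}
Let $\cH$ be a clique, and let $D$ be a set of colors, none of which occurs in $\cH$. Let $\phi$ be a periodic connection on $N(\cH)$ whose domain consists of the edges with color in $D$. Then some periodic labeling of $N(\cH)$ respects $\phi$.
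\end{prop}
\begin{proof}
Call a color \emph{free} if it neither lies in $D$ nor occurs in $\cH$. We induct on the number of free colors. Let $L$ be the stabilizer of $\phi$, which has finite index in $\La_\cH$.

Suppose that no color is free. An edge of $N(\cH)$ that is not dual to a wall in $\cH$ is dual to a wall that crosses all of $\cH$. Its color then does not occur in $\cH$, so it lies in $D$. Thus Lemma \ref{lem:transport} applies. The labelings that respect $\phi$ form a finite non-empty $L$-invariant set, so all of them are periodic.

Now let $c$ be a free color, and let $\Omega$ be the set of walls of color $c$ that are dual to edges of $N(\cH)$. For $H\in\Omega$, the set $\cH\cup\{H\}$ is a clique, and $\phi$ restricts to a periodic connection on its carrier. Let $E_H$ be the set of labelings of $N(\cH\cup\{H\})$ that respect $\phi$. The pair $(\cH\cup\{H\},D)$ has one free color fewer than $(\cH,D)$, so $E_H$ contains a periodic labeling by induction. By Lemma \ref{lem:choice}, we can choose $\ell^H\in E_H$ for all $H\in\Omega$ equivariantly with respect to a finite-index subgroup $L'<L$.

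Extend $\phi$ to the edges of color $c$ by setting
$$\phi_{x,y}=(\ell^H_y)^{-1}\circ\ell^H_x\quad\text{if $xy$ is an edge of $N(\cH)$ dual to }H\in\Omega.$$
The extended family is $L'$-invariant. To see that it is a connection, let $Q\subset N(\cH)$ be a panel or a square. If $Q$ has no edge of color $c$, then nothing has changed on $Q$. Otherwise $Q$ has an edge dual to some $H\in\Omega$, and so $Q\subset N(\cH\cup\{H\})$. Crossing walls have different colors, so every edge of $Q$ with color $c$ is dual to $H$. Hence the restriction of $\ell^H$ to $Q$ respects the extended family.

The pair $(\cH,D\cup\{c\})$ also has one free color fewer than $(\cH,D)$. Applying the induction hypothesis to the extended connection completes the proof.
\end{proof}

\begin{cor}\label{cor:labeling}
Some labeling of $\G$ is invariant under a finite-index subgroup of $\La$.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:extend} with $\cH=\emptyset$ and $D=\emptyset$. The empty family is a connection, since the labeling $t$ respects it.
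\end{proof}

\bigskip
\section{From labelings to commensurability}\label{sec:conjugacy}

We now use the invariant labeling to define a second right action of $\G$ on the set of chambers. This action plays the role of an atlas in \cite{Haglund06}.

\begin{proof}[Proof of the ``if'' direction of Theorem \ref{thm:main}]
We are free to replace $\La$ by a finite-index subgroup. By Lemmas \ref{lem:rank}, \ref{lem:cocompact} and \ref{lem:colors} and Corollary \ref{cor:labeling}, we may assume that $\La$ lies in $\Aut_{\rk}(\Delta)$, has property (S), and preserves a labeling $\ell$ of $\G$.

For each wall $H$, let $E_H$ be the finite non-empty set of bijections from the set of sides of $H$ to $G_{\ell(H)}$. By Lemma \ref{lem:choice} with $\cH=\emptyset$, we can choose $\beta_H\in E_H$ equivariantly with respect to a finite-index subgroup $L<\La$. We view $\beta_H$ as a map $N(H)\to G_{\ell(H)}$ that is constant on each side and bijective on each panel of $H$.

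Let $x$ be a chamber, let $g\in G_i$, and let $H\in\cW(x)$ be the wall with label $i$. Define $x*g$ to be the chamber in the same panel of $H$ as $x$ that satisfies
$$\beta_H(x*g)=\beta_H(x)g.$$
These operations commute with $L$, because $L$ preserves $\ell$ and the family $(\beta_H)$.

Let $J\subset I$ be spherical. The walls $H^j\in\cW(x)$ with labels $j\in J$ pairwise cross, so their types form a spherical set. Let $Q$ be the residue of this type through $x$. It is the product of the panels of the $H^j$ through $x$. At every chamber of $Q$, the wall with label $j$ is $H^j$. Moving within a panel of $H^j$ in $Q$ does not change the side of any other $H^{j'}$. Therefore
$$(\beta_{H^j})_{j\in J}:Q\to\prod_{j\in J}G_j$$
is a bijection, and it turns the operations $*$ into right multiplication. The cases $|J|\leq2$ show that $*$ extends to a right action of $\G$. The general case then shows that $Q=x*\G_J$. Since $\ell_x$ is a frame, every spherical residue through $x$ arises in this way.

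Define $h:\G\to\G$ by $h(\gamma)=1*\gamma$. Then $h(\gamma\delta)=h(\gamma)*\delta$, so
\begin{equation}\label{residues}
h(\gamma\G_J)=h(\gamma)*\G_J\quad\text{for all spherical }J.
\end{equation}
Taking $|J|=1$, we see that $h$ maps the ball of radius one about $\gamma$ in $X$ onto the ball of radius one about $h(\gamma)$. As $h(1)=1$, it follows by induction on the radius that $h$ maps each ball about $1$ onto itself. These balls are finite and exhaust $\G$, so $h$ is a bijection. By (\ref{residues}) it permutes the spherical residues, so $h\in\Aut_{\rk}(\Delta)$ by Lemma \ref{lem:rank}.

Each $\lambda\in L$ commutes with $*$, so $h^{-1}\lambda h$ commutes with right multiplication on $\G$. It is therefore left multiplication by an element of $\G$. Hence $h^{-1}Lh<\G$, and the index is finite because $L$ has finitely many orbits of chambers. So $h^{-1}\La h\cap\G$ has finite index in both $h^{-1}\La h$ and $\G$.
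\end{proof}

\begin{thebibliography}{Woo23}

\bibitem[BM97]{BurgerMozes97}
Marc Burger and Shahar Mozes.
\newblock Finitely presented simple groups and products of trees.
\newblock {\em C. R. Acad. Sci. Paris S\'{e}r. I Math.}, 324(7):747--752, 1997.

\bibitem[Dav98]{Davis98}
Michael~W. Davis.
\newblock Buildings are CAT(0).
\newblock In {\em Geometry and cohomology in group theory (Durham, 1994)}, London Math. Soc. Lecture Note Ser. 252, pages 108--123. Cambridge Univ. Press, 1998.

\bibitem[Gen20]{Genevois20}
Anthony Genevois.
\newblock Special cube complexes revisited: a quasi-median generalisation.
\newblock arXiv:2002.01670, 2020.

\bibitem[Hag06]{Haglund06}
Fr\'{e}d\'{e}ric Haglund.
\newblock Commensurability and separability of quasiconvex subgroups.
\newblock {\em Algebr. Geom. Topol.}, 6:949--1024, 2006.

\bibitem[Hag08]{Haglund08}
Fr\'{e}d\'{e}ric Haglund.
\newblock Finite index subgroups of graph products.
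\newblock {\em Geom. Dedicata}, 135:167--209, 2008.

\bibitem[HW08]{HaglundWise08}
Fr\'{e}d\'{e}ric Haglund and Daniel~T. Wise.
\newblock Special cube complexes.
\newblock {\em Geom. Funct. Anal.}, 17(5):1551--1620, 2008.

\bibitem[Lei82]{Leighton82}
Frank~Thomson Leighton.
\newblock Finite common coverings of graphs.
\newblock {\em J. Combin. Theory Ser. B}, 33(3):231--238, 1982.

\bibitem[Mei96]{Meier96}
John Meier.
\newblock When is the graph product of hyperbolic groups hyperbolic?
\newblock {\em Geom. Dedicata}, 61(1):29--41, 1996.

\bibitem[She22]{Shepherd}
Sam Shepherd.
\newblock Commensurability of lattices in right-angled buildings.
\newblock arXiv:2203.01210, 2022.

\bibitem[Wis96]{Wise96}
Daniel~T. Wise.
\newblock {\em Non-positively curved squared complexes, aperiodic tilings, and non-residually finite groups}.
\newblock PhD thesis, Princeton University, 1996.

\bibitem[Woo23]{Woodhouse23}
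Daniel~J. Woodhouse.
\newblock Leighton's theorem and regular cube complexes.
\newblock {\em Algebr. Geom. Topol.}, 23(7):3395--3415, 2023.

\end{thebibliography}

\end{document}
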